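\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\re}{Re}
\newcommand{\oM}{\overline{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\vd}{\overset{\mathrm v}{\nabla}}
\newcommand{\hd}{\overset{\mathrm h}{\nabla}}

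\begin{document}

\title{The Non-Abelian X-Ray Transform on Nonpositively Curved Asymptotically Hyperbolic Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the non-abelian X-ray transform determines a connection and a Higgs field up to gauge on every asymptotically hyperbolic space of nonpositive curvature whose trapped set is empty or hyperbolic, and in particular on every negatively curved one. The dimension is arbitrary, nothing is assumed to be unitary, and there is no hypothesis on twisted conformal Killing tensors. The only decay required at infinity is the Dini condition needed to define the transform. As a corollary, the transform is injective over Higgs fields for any fixed connection of this class.
\end{abstract}

\tableofcontents

\section{Conventions/notations}

\begin{enumerate}
\item $\oM$ is a compact connected manifold of dimension $n+1\ge2$ with nonempty boundary, and $M$ is its interior.
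\item $\pi:SM\to M$ is the unit sphere bundle, $\varphi_t$ is the geodesic flow, and $X$ is its generator. Functions on $M$ are lifted to $SM$ without comment. A one-form $A$ is also viewed as the function $A_x(v)$ on $SM$.
\item Norms and covariant derivatives are those of $g$ on $M$ and of the Sasaki metric on $SM$. The class $C_b^\infty$ consists of the smooth objects that are bounded together with each of their covariant derivatives.
\item $\|\cdot\|$ and $(\cdot,\cdot)$ are the norm and inner product of $L^2(SM)$. The letters $C,c$ denote positive constants that may change from line to line.
\end{enumerate}

\section{Introduction}

\subsection{Motivation}

A vector-valued signal that travels along a geodesic and interacts linearly with the medium obeys a system $\dot u+(A(\dot\gamma)+\Phi)u=0$. The matrix one-form $A$ is a connection and the matrix function $\Phi$ is a Higgs field. The non-abelian X-ray transform records the outgoing signal as a function of the incoming one, for every geodesic that crosses the medium. A change of frame that is trivial at the boundary does not affect this record. The inverse problem asks whether that is the only ambiguity.

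On a noncompact space the answer depends on the behavior at infinity. In the Euclidean plane there are polynomially decaying connections that are invisible and not gauge trivial \cite{Nov}. On asymptotically hyperbolic spaces, Grebnev \cite[Theorem 2.8]{Gre} proved uniqueness up to gauge under five assumptions: negative curvature, no trapped geodesics, unitary connections with skew-Hermitian Higgs fields, vanishing at the boundary to a high unspecified order, and the absence of certain twisted conformal Killing tensors. We weaken the first two, remove the third and fifth, and replace the fourth by the optimal decay condition.

\subsection{Asymptotically Hyperbolic Spaces}

A metric $g$ on $M$ is \textbf{asymptotically hyperbolic (AH)} if, for a boundary defining function $\rho$, the tensor $\rho^2g$ extends to a smooth metric on $\oM$ for which $|d\rho|=1$ on $\partial\oM$. We fix $\rho$ so that near the boundary
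\begin{equation}\label{normal}
g=\frac{d\rho^2+h_\rho}{\rho^2},
\end{equation}
with $h_\rho$ a smooth family of metrics on $\partial\oM$. The metric $g$ is complete, and its curvature tensor differs from that of constant curvature $-1$ by $O(\rho)$ \cite{GGSU}. Rescaling boundary coordinates by $\rho^{-1}$ shows that $M$ and $SM$ have bounded geometry and that $d\log\rho\in C_b^\infty$. It also shows that a one-form that is smooth on $\oM$ lies in $C_b^\infty$ and has norm $O(\rho)$.

By \cite[Lemma 2.3]{GGSU} and its proof, there are $\varepsilon_0,C>0$ such that, for $z\in SM$,
\begin{equation}\label{escape}
\rho(z)<\varepsilon_0\ \text{ and }\ \pm X\rho(z)\le0\quad\Longrightarrow\quad \rho(\varphi_{\pm t}z)\le C\rho(z)e^{-t}\ \text{ for } t\ge0,
\end{equation}
and in this case the geodesic ray converges to a point of $\partial\oM$. So every geodesic ray either stays in a compact set or converges to a boundary point. Let $K_\pm$ be the closed set of those $z$ whose orbit stays in a compact set as $t\to\pm\infty$. The \textbf{trapped set} $K=K_+\cap K_-$ is compact. We call a geodesic \textbf{untrapped} if both of its ends converge to the boundary.

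Our geometric hypothesis is the following.
\begin{quote}
\textbf{(H)} The sectional curvatures of $g$ are nonpositive, and no complete geodesic carries a nonzero parallel normal Jacobi field.
\end{quote}
In nonpositive curvature, (H) holds exactly when $K$ is empty or is a hyperbolic set for $\varphi_t$. Indeed, a parallel normal Jacobi field spans a flat plane with the geodesic, so the geodesic lies in $K$, and a hyperbolic set admits no bounded normal Jacobi field. The converse is Lemma \ref{anosov}. In particular, (H) holds if the curvature is negative, or if it is nonpositive and $K=\emptyset$.

\subsection{Results}

Let $\E$ be a smooth complex vector bundle over $\oM$. To measure sections, we fix a Hermitian metric and a connection $\nabla^0$ on $\E$, both smooth on $\oM$. The following notion does not depend on these choices.

\begin{definition}
A tensor field $s$ on $M$ with values in $\E$ or $\End\E$ is \textbf{admissible} if $s\in C_b^\infty$ and $|s|\le\omega(\rho)$ for some nondecreasing function $\omega$ with
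\begin{equation}\label{dini}
\int_0^1\omega(r)\,\frac{dr}{r}<\infty .
\end{equation}
A connection $\nabla^\E$ over $M$ is admissible if $\nabla^\E-\nabla^0$ is. A pair $(\nabla^\E,\Phi)$, with $\Phi$ a section of $\End\E$, is admissible if both of its members are.
\end{definition}

All connections that are smooth on $\oM$ and all $\Phi\in\rho C^\infty(\oM;\End\E)$ are admissible. Decay as slow as $|\log\rho|^{-1-\varepsilon}$ is also allowed.

Let $(\nabla^\E,\Phi)$ be admissible, and let
\begin{equation}\label{source}
f(x,v)=\sum_{j=0}^m f^{(j)}_x(v,\dots,v),
\end{equation}
where each $f^{(j)}$ is an admissible symmetric $j$-tensor with values in $\E$. Along an untrapped geodesic $\gamma$ consider
\begin{equation}\label{ode}
\nabla^\E_{\dot\gamma}u+\Phi u=f(\gamma,\dot\gamma),\qquad \lim_{t\to-\infty}u(t)=e\in\E_{\gamma(-\infty)} .
\end{equation}
By Section \ref{welldef} there is a unique solution, and it has a limit as $t\to\infty$. When $f=0$ we denote this limit by $T_\gamma e$. The family of all the maps $T_\gamma$ is the \textbf{non-abelian X-ray transform} of the pair. When $e=0$ we denote the limit by $If(\gamma)$; this is the \textbf{attenuated X-ray transform} of $f$.

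\begin{theorem}\label{main}
Let $(M,g)$ be an AH space satisfying (H), and let $(\nabla^\E,\Phi)$ and $(\widetilde\nabla^\E,\widetilde\Phi)$ be admissible pairs on $\E$. Then $T_\gamma=\widetilde T_\gamma$ for all untrapped $\gamma$ if and only if there is an invertible $Q\in C^0(\oM;\End\E)\cap C^\infty(M;\End\E)$ with $Q|_{\partial\oM}=\id$ such that, over $M$,
\begin{equation}\label{gauge}
\widetilde\nabla^\E=Q^{-1}\nabla^\E Q,\qquad \widetilde\Phi=Q^{-1}\Phi Q .
\end{equation}
If both connections are smooth on $\oM$, so is $Q$. If both are unitary, so is $Q$.
\end{theorem}

The next statement was proved in \cite[Corollary 2.11]{Gre} for flat unitary connections, in the setting of that paper.

\begin{corollary}\label{higgs}
Let $(M,g)$ be an AH space satisfying (H). For every fixed admissible connection, the non-abelian X-ray transform is injective over admissible Higgs fields.
\end{corollary}

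Theorem \ref{main} follows from a linear result that holds for tensors of all orders. A function on $SM$ has \textbf{degree at most} $m$ if on each fiber it is the restriction of a polynomial of degree at most $m$. Degree at most $-1$ means that the function is zero.

\begin{theorem}\label{linear}
Let $(M,g)$ be an AH space satisfying (H), let $(\nabla^\E,\Phi)$ be admissible, and let $f$ be as in \eqref{source}. If $If=0$, then $f=\nabla^\E_Xu+\Phi u$ for some $u\in C_b^\infty(SM;\pi^*\E)$ of degree at most $m-1$ that tends to zero uniformly as $\rho\to0$.
\end{theorem}

The proof has three parts.

First we show that the solution $u$ of the transport equation lies in $C_b^\infty$ (Proposition \ref{regularity}). It is initially defined only off $K$. Without unitarity it could a priori blow up near $K$, and with Dini decay it is not evidently differentiable anywhere. We use the fact that derivatives of high order along unstable leaves are contracted faster than the attenuation can amplify them. Derivatives of low order are then controlled by the values of $u$ away from $K$.

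Next we show that $u$ has finite degree (Theorem \ref{finite}). A polynomial weight on the vertical frequency forces a solution of infinite degree to concentrate on flat tangent planes. A second weight, which is a pseudodifferential operator on the fibers of $SM$, rules this out.

Finally, the top Fourier mode of $u$ is a twisted conformal Killing tensor (see Section \ref{vertical}). It vanishes by the following theorem, which needs no curvature assumption. This theorem shows that the hypothesis on such tensors in \cite[Theorem 2.8]{Gre} always holds.

\begin{theorem}\label{ckt}
On any AH space, a bounded twisted conformal Killing tensor of degree $m\ge1$ of an admissible connection vanishes identically.
\end{theorem}

\subsection{Existence of Examples}

Convex cocompact hyperbolic manifolds satisfy (H), and they have trapped geodesics unless they are simply connected. For an example with an open flat region, take $dr^2+a(r)^2g_{\mathbb S^n}$ on $\R^{n+1}$, where $a$ is convex, equal to $r$ near $0$, and a multiple of $e^r$ for large $r$.

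The second half of (H) cannot be deleted. On $\R\times\mathbb T^n$ take $g=dr^2+a(r)^2g_{\mathbb T^n}$, where $a$ is convex, equal to $1$ on $[-1,1]$, and a multiple of $e^{|r|}$ for large $|r|$. This is a nonpositively curved AH space. Choose a nonzero real $b\in C_c^\infty(-1,1)$ with $\int b=0$. An untrapped geodesic that meets $\{|r|<1\}$ crosses it with constant $\dot r\ne0$. Hence the pairs $(d,ib(r))$ and $(d,0)$ on the trivial line bundle have the same transform, and they are not gauge equivalent.

Condition \eqref{dini} cannot be relaxed either. If it fails and $\Phi=\omega(\rho)\,\id$, then \eqref{ode} with the trivial connection, $f=0$ and $e\ne0$ has no solution.

\subsection{Prior Research Discussion}

On compact manifolds with strictly convex boundary, uniqueness up to gauge is known for simple surfaces, by \cite{PSU12} for unitary pairs and by \cite{PS2} in general. It is also known in dimension at least three when there is a strictly convex function \cite{PSUZ}. In negative curvature, Guillarmou, Paternain, Salo and Uhlmann \cite{GPSU} treated unitary pairs with trapping, and Paternain and Salo \cite{PS} treated general pairs without trapping. We know of no earlier result that covers all non-unitary pairs on negatively curved manifolds with trapping.

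The polynomial frequency weights in Section \ref{secfinite} are an idea of Paternain and Salo \cite{PS}, and in negative curvature Theorem \ref{finite} is an adaptation of their finite degree theorem. In nonpositive curvature their method applies only to Higgs fields and needs an a priori exponential decay of the Fourier modes. Our second weight removes both restrictions.

On AH spaces, Graham, Guillarmou, Stefanov and Uhlmann \cite{GGSU} solved the unattenuated tensor problem under hypothesis (H), for tensors with a smooth expansion at the boundary. The works closest to ours are \cite{Gre} and the recent paper of Eptaminitakis and Grebnev \cite{EG}. The latter proves uniqueness on simple AH surfaces for unitary connections that are smooth on $\oM$ and skew-Hermitian $\Phi\in\rho C^\infty$. It allows some positive curvature, so it is not contained in Theorem \ref{main}. It does not cover higher dimensions, trapping, non-unitary pairs or slow decay.

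We do not prove that nonpositive curvature can be replaced by the absence of conjugate points. To our knowledge, in dimension at least three that question is open even on compact simple manifolds.

The reduction of the nonlinear problem to the linear one is the usual one \cite{PSU12,GPSU,Gre}. Section \ref{secreg} uses an inequality of Lasota--Yorke type \cite{LY}, Journ\'e's lemma \cite{Jou}, and an ellipticity argument in the spirit of \cite{LMM}. Conformal Killing tensors that vanish on a hypersurface were shown to be trivial in \cite{DS} and, in the twisted case, in \cite{GPSU}.

\section{Well-Definedness of the Transforms}\label{welldef}

Choose a bundle $\E'$ with $\E\oplus\E'\cong\oM\times\C^N$. Give $\E'$ a connection that is smooth on $\oM$ and the zero Higgs field. An admissible pair on $\E$ then becomes an admissible pair $(d+A,\Phi)$ on the trivial bundle that preserves both summands. So, except in the proofs of Theorem \ref{main} and Corollary \ref{higgs}, we assume that $\E$ is trivial. The transport equation becomes
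\begin{equation}\label{transport}
(X+A+\Phi)u=f .
\end{equation}

\begin{lemma}\label{wd}
Let $A$, $\Phi$ and $f$ be admissible.
\begin{enumerate}
\item Along a geodesic ray that converges to the boundary, every solution of \eqref{transport} has a limit, and each vector in $\C^N$ is the limit of exactly one solution.
\item If $If=0$, there is a continuous function $u$ on $SM\setminus K$ that solves \eqref{transport} along orbits and tends to zero uniformly as $\rho\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $z$ as in \eqref{escape},
\[
\int_0^\infty(|A|+|\Phi|+|f|)(\varphi_{\pm t}z)\,dt\le C\int_0^{C\rho(z)}\omega(r)\frac{dr}r=:\varpi(\rho(z)),
\]
and $\varpi(\rho)\to0$ as $\rho\to0$. Part 1 is then the standard fact about linear systems with integrable coefficients.

For $z\notin K_\pm$, let $u_\pm(z)$ be the value at $z$ of the solution along the orbit of $z$ that tends to zero as $t\to\pm\infty$. Gr\"onwall's inequality gives $|u_\pm(z)|\le\varpi e^{\varpi}$ for $z$ as in \eqref{escape}. It follows that $u_\pm$ is the locally uniform limit, as $t\to\infty$, of the continuous functions obtained by prescribing the value zero at time $\pm t$. So $u_\pm$ is continuous on $SM\setminus K_\pm$.

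The condition $If=0$ says that $u_+=u_-$ where both are defined, so the two glue to a function $u$ on $SM\setminus K$. Every $z$ with $\rho(z)<\varepsilon_0$ satisfies \eqref{escape} for one of the two signs, which gives the decay.
\end{proof}

\section{Geometric Preliminaries}

\subsection{The Bundle of Two-Frames}

Let $\F$ be the bundle of triples $(x,v,e)$ with $v,e\in T_xM$ orthonormal. Let $X$ and $Y$ be the horizontal lifts of $v$ and $e$ to $\F$. The flow of $X$, still written $\varphi_t$, moves $e$ by parallel transport along the geodesic of $v$. Put
\[
\kappa(x,v,e)=-\langle R(e,v)v,e\rangle,\qquad \F_0=\{\kappa=0\}.
\]
Since $\kappa\to1$ at infinity, $\F_0$ is compact.

\begin{lemma}\label{weight}
Assume (H).
\begin{enumerate}
\item There is $t_0>0$ such that no orbit segment of $X$ of length $t_0$ lies in $\F_0$.
\item For every $C_0>0$ there are a real $\phi\in C_c^\infty(\F)$ and $C_1>0$ such that
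\[
2(\alpha^2X^2\phi+\beta^2Y^2\phi)+C_1\kappa\ge C_0^2+2\quad\text{on }\F
\]
for all $\alpha\in[\frac12,1]$ and $\beta\in[0,\frac12]$.
\end{enumerate}
\end{lemma}

\begin{proof}
If part 1 failed, $\F_0$ would contain a complete orbit, by compactness. The form $\langle R(\cdot,v)v,\cdot\rangle$ is semidefinite, so $R(e,v)v=0$ along this orbit. Then $e$ is a parallel normal Jacobi field, contradicting (H).

For part 2 let $\psi=\int_0^{t_0}(t_0-t)\,\kappa\circ\varphi_t\,dt$. Then $X\psi=\int_0^{t_0}\kappa\circ\varphi_t\,dt-t_0\kappa$ is positive on $\F_0$. For large $\lambda$ it follows that, on $\F_0$,
\[
(\alpha^2X^2+\beta^2Y^2)e^{\lambda\psi}\ge e^{\lambda\psi}\bigl(\tfrac14\lambda^2(X\psi)^2-C\lambda\bigr)>0 .
\]
Let $\phi$ be $e^{\lambda\psi}$ times a cutoff equal to one near $\F_0$, times a large constant. The desired inequality then holds on a neighborhood of $\F_0$ for any $C_1$. Outside this neighborhood $\kappa$ has a positive lower bound, so a large $C_1$ works there.
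\end{proof}

\subsection{Hyperbolicity of the Geodesic Flow}

The next lemma is Eberlein's criterion \cite{Ebe} in our setting.

\begin{lemma}\label{anosov}
Assume (H). There is an invariant splitting $T(SM)=\R X\oplus E^u\oplus E^s$, with angles bounded below, such that $|d\varphi_{-t}|_{E^u}|+|d\varphi_t|_{E^s}|\le Ce^{-ct}$ for $t\ge0$ on all of $SM$. Moreover, $d\pi$ maps $\R X\oplus E^u$ isomorphically onto the tangent space of $M$.
\end{lemma}

\begin{proof}
Identify $\xi\perp X$ with a normal Jacobi field $J$, so that $|\xi|^2=|J(0)|^2+|J'(0)|^2$. Put $\mathfrak q(\xi)=\langle J(0),J'(0)\rangle$. Then
\[
\mathfrak q(d\varphi_{t_0}\xi)-\mathfrak q(\xi)=\int_0^{t_0}\bigl(|J'|^2-\langle R(J,\dot\gamma)\dot\gamma,J\rangle\bigr)dt\ge c|\xi|^2 .
\]
Over a compact set the inequality follows from Lemma \ref{weight} and compactness. Near infinity it holds because the curvature is at most $-\frac12$ along the whole segment.

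Let $E^u$ consist of the normal Jacobi fields that are bounded for $t\le0$. In nonpositive curvature there is exactly one of these for each value of $J(0)$. Convexity of $|J|^2$ gives $\mathfrak q\ge0$ on $E^u$. The displayed inequality now shows that $\mathfrak q\asymp|\xi|^2$ on $E^u$ and that $\mathfrak q(d\varphi_{t_0}\xi)\ge(1+c)\mathfrak q(\xi)$ there. Reversing time gives $E^s$, on which $-\mathfrak q\asymp|\xi|^2$. The two signs of $\mathfrak q$ bound the angle between $E^u$ and $E^s$ from below.
\end{proof}

We use the stable manifold theorem (see \cite[Sections 6.2 and 17.4]{KH} and \cite{Dya}). It is proved in charts of fixed size along each orbit, with constants that depend only on the hyperbolicity constants and on $C^k$ bounds for the flow. It therefore applies on $SM$, which has bounded geometry and on which $X\in C_b^\infty$. It gives the following.
\begin{enumerate}
\item The splitting is uniformly continuous. The bundles $E^s$, $E^u$ and $\R X\oplus E^u$ are tangent to continuous invariant foliations with uniformly smooth leaves (stable, unstable and weak unstable).
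\item Let $\B\subset\R^n\cong E^u(z)$ be a closed ball of small fixed radius. The unstable leaf through $z$ is parametrized near $z$, as a graph in normal coordinates, by a map $\theta_z:\B\to SM$ with $\theta_z(0)=z$. These maps are uniformly bi-Lipschitz and uniformly bounded in every $C^k$. They depend continuously on $z$ in every $C^k$, once the orthonormal basis of $E^u(z)$ is chosen continuously.
\item For some $t_1>0$ and all $z$,
\begin{equation}\label{contract}
\varphi_{-t_1}\circ\theta_z=\theta_{\varphi_{-t_1}z}\circ F_z,\qquad F_z:\B\to\B,\qquad |DF_z|\le\tfrac12,
\end{equation}
where the maps $F_z$ are uniformly bounded in every $C^k$.
\end{enumerate}

\begin{lemma}\label{holes}
Assume (H). Then $K_+$ contains no nonempty open subset of an unstable leaf, and $K_-$ contains none of a stable leaf. In particular, $K_\pm$ have empty interior.

Moreover, for every $r>0$ there is $\delta>0$ such that the set $\theta_z^{-1}(G_\delta)$ is $r$-dense in $\B$ for all $z\in SM$, where $G_\delta=\{\dist(\cdot,K)\ge\delta\}$.
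\end{lemma}

\begin{proof}
Suppose that $K_+$ contains a compact unstable disc. By \eqref{escape}, its forward orbit stays in some $\{\rho\ge\varepsilon\}$. The images of the disc contain leafwise balls whose radii tend to infinity. Passing to a limit point of their centers, we find an entire weak unstable leaf in $\{\rho\ge\varepsilon\}$.

The union of all weak unstable leaves in $\{\rho\ge\varepsilon\}$ is closed, hence compact. Its projection to $M$ is compact and nonempty. The projection is also open, since $\pi$ is a local diffeomorphism on each leaf. This is impossible because $M$ is connected and noncompact. The claim about $K_-$ follows by reversing time.

If the last claim failed, there would be points $z_j$ and relative $r$-balls in $\B$ that $\theta_{z_j}$ maps to within $1/j$ of $K$. A limit of these would be an open subset of an unstable leaf contained in $K$.
\end{proof}

\subsection{Operators on the Fibers of the Sphere Bundle}\label{vertical}

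Write $w=\sum_{\ell\ge0}w_\ell$ for the expansion of a function on $SM$ into spherical harmonics on the fibers. Let $\Omega_\ell$ be the space of smooth functions with $w=w_\ell$. We have $X=X_++X_-$ and $A=A_++A_-$, where $X_\pm$ and $A_\pm$ map $\Omega_\ell$ to $\Omega_{\ell\pm1}$, and $X_+^*=-X_-$ (see \cite{PSU15}). A \textbf{twisted conformal Killing tensor} of degree $m$ is an $h\in\Omega_m$ with $(X_++A_+)h=0$.

Define $\Lambda w=\sum(\ell+1)w_\ell$. Given a local orthonormal frame of $TM$, let $v_j$ be the components of $v$ and let $\nabla_j$ be the horizontal lifts of the frame vectors. The full horizontal gradient $\nabla w=(\nabla_jw)_j$ commutes with $\Lambda$, and
\begin{equation}\label{plusminus}
X=\sum_jv_j\nabla_j,\qquad X_\pm=\tfrac12(X\pm[\Lambda,X]),\qquad A_\pm=\tfrac12(A\pm[\Lambda,A]).
\end{equation}

We use the standard calculus of pseudodifferential operators of type $(1,0)$ on the spheres $S_xM$, with $x$ as a parameter. Our operators may also depend on a large integer $\tau$. Let $\Psi^k$ be the class of such families of order $k$ whose symbol seminorms, and those of all their covariant derivatives in $x$, are bounded uniformly in $x$ and $\tau$. Operators in $\Psi^0$ are uniformly bounded on $L^2(SM)$. The commutator of two of them lies in $\Psi^{-1}$ if one of them is scalar.

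Write a covector to $S_xM$ at $v$ as $\eta=|\eta|e$, with $(x,v,e)\in\F$. In this way a function on $\F$, cut off near $\eta=0$, is a symbol of order zero. We fix a quantization $\Op$ on the standard sphere that commutes with the orthogonal group, and transfer it to the fibers. Then $[\nabla_j,\Op(b)]=\Op(\nabla_jb)$, where on the right $\nabla_j$ is lifted horizontally to $\F$.

The operator $\Lambda\in\Psi^1$ is elliptic with principal symbol $|\eta|$. Hence $[\Lambda,v_j]\in\Psi^0$ has principal symbol $-ie_j$. If $b$ ranges over a bounded set of symbols of order zero on $\R$, then $b(\Lambda)\in\Psi^0$, with principal symbol $b(|\eta|)$ \cite[Chapter XII, Section 1]{Tay}.

\section{Gauge Equivalence of Connections and Higgs Fields}

Throughout this section $(M,g)$ is an AH space satisfying (H).

\subsection{The Pestov Identity}

Let $\mathcal H$ be the space of smooth $w:SM\to\C^N$ all of whose derivatives lie in $L^2$. Equivalently, $\Lambda^a\nabla^bw\in L^2$ for all $a$ and $b$. This space is preserved by $\Psi^k$, and by multiplication of the modes $w_\ell$ by a sequence of polynomial growth. It contains $\rho^nC_b^\infty$. Compactly supported functions are dense in it, by cutting off in $x$, so integration by parts produces no boundary terms.

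With $\vd$ the vertical gradient, put
\[
\K(w)=-\bigl(R(\vd w,v)v,\vd w\bigr)\ge0 .
\]
The symmetries of $R$ show that the integrand is a quadratic form in $v\wedge\vd w$, with coefficients that depend only on $x$. The components of $v\wedge\vd$ generate rotations of the fibers and so commute with $\Lambda$. Therefore $\K(w)=\sum_\ell\K(w_\ell)$, which is the frequency localization of \cite{PS}. Also $\K(w)=(\mathcal Rw,w)$, where $\mathcal R\in\Psi^2$ has principal symbol $\kappa|\eta|^2$.

For compactly supported $w\in\Omega_\ell$, the Pestov identity reads
\[
(2\ell+n)\|X_+w\|^2=(2\ell+n-2)\|X_-w\|^2+\|\hd w\|^2+\K(w),
\]
where $\|\hd w\|^2=\|\nabla w\|^2-\|Xw\|^2$; see \cite[Section 3]{PSU15} or \cite[Proposition 5.43]{Gre}. By density, for $w\in\Omega_\ell\cap\mathcal H$,
\begin{equation}\label{pestov}
(2\ell+n)\bigl(\|X_+w\|^2-\|X_-w\|^2\bigr)\ge\|\nabla w\|^2+\K(w)-3\|Xw\|^2 .
\end{equation}

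\subsection{Finite Degree of Solutions to Transport Equations}\label{secfinite}

No decay is assumed in the following theorem.

\begin{theorem}\label{finite}
Let $A$, $\Phi$ and $u$ be of class $C_b^\infty$. If $f=(X+A+\Phi)u$ has finite degree, then so does $u$.
\end{theorem}

We first introduce the frequency weight. Let $q(s)=0$ for $s\le1$ and $q(s)=e^{-1/(s-1)}$ for $s>1$. For a large integer $\tau$ put
\[
q_\ell=q(\ell/\tau),\qquad p_\ell=q_\ell q_{\ell+1},\qquad \delta_\ell=1-p_\ell .
\]
The sequence $p_\ell$ is nondecreasing. Since $1-q(s)\asymp\min(1,s^{-1})$ and $|q'(s)|\le C\min(1,s^{-2})$, we have, uniformly in $\tau$,
\begin{equation}\label{delta}
\delta_\ell\asymp\min(1,\tau/\ell),\qquad |p_{\ell+1}-p_\ell|\le C\delta_\ell^2/\tau .
\end{equation}
Let $\mathbf q,\mathbf p\in\Psi^0$ be the operators that multiply the $\ell$-th mode by $q_\ell$ and $p_\ell$, and set
\[
P=X_++\mathbf pX_-,\qquad\text{so that}\qquad P^*=-X_--X_+\mathbf p .
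\]

\begin{lemma}\label{basic}
There are $C,c>0$ such that for all large $\tau$, and all $y\in\mathcal H$ with $y_\ell=0$ for $\ell<\tau/2$,
\[
\|P^*y\|^2+c\tau\bigl(\|\Lambda^{-1}\nabla y\|^2+\K(\Lambda^{-1}y)\bigr)\le(1+C/\tau)\|Py\|^2 .
\]
\end{lemma}

\begin{proof}
Put $a_\ell=X_+y_{\ell-1}$, $b_\ell=X_-y_{\ell+1}$ and $\Sigma=\sum_\ell\delta_\ell^2\|Xy_\ell\|^2$. Then
\[
(Py)_\ell=a_\ell+p_\ell b_\ell,\qquad -(P^*y)_\ell=p_{\ell-1}a_\ell+b_\ell .
\]
This system for $(a_\ell,b_\ell)$ has determinant $1-p_\ell p_{\ell-1}\ge\delta_{\ell-1}\ge\delta_{\ell+1}$. Solving it gives
\begin{equation}\label{sigma}
\Sigma\le C\bigl(\|Py\|^2+\|P^*y\|^2\bigr).
\end{equation}
Expanding the squares and using \eqref{delta}, we get
\begin{align*}
\|Py\|^2-\|P^*y\|^2&=\sum_\ell\Bigl[(1-p_{\ell-1}^2)\|a_\ell\|^2-(1-p_\ell^2)\|b_\ell\|^2+2(p_\ell-p_{\ell-1})\re(a_\ell,b_\ell)\Bigr]\\
&\ge\sum_\ell(1-p_\ell^2)\bigl(\|X_+y_\ell\|^2-\|X_-y_\ell\|^2\bigr)-C\Sigma/\tau .
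\end{align*}
For $\ell\ge\tau/2$, \eqref{delta} gives
\[
\frac{1-p_\ell^2}{2\ell+n}\asymp\frac{\tau}{(\ell+1)^2}\asymp\frac{\delta_\ell^2}{\tau}.
\]
Hence \eqref{pestov} yields
\[
\|Py\|^2-\|P^*y\|^2\ge c\tau\bigl(\|\Lambda^{-1}\nabla y\|^2+\K(\Lambda^{-1}y)\bigr)-C\Sigma/\tau .
\]
Insert \eqref{sigma} and rearrange.
\end{proof}

Next we compute commutators with $P$. Let $p=q(|\eta|/\tau)^2$, which is the principal symbol of $\mathbf p$, and put
\[
\alpha=\frac{1+p}2,\qquad\beta=\frac{1-p}2,\qquad L=\alpha X-i\beta Y .
\]
Here $X$ and $Y$ act on symbols through $\F$ with $|\eta|$ fixed, so they annihilate $\alpha$ and $\beta$. By \eqref{plusminus}, $P=\sum P_j\nabla_j$, where $P_j\in\Psi^0$ is scalar with principal symbol $\alpha v_j-i\beta e_j$. The operator $P^*$ has the same form, with principal symbols $-(\alpha v_j+i\beta e_j)$.

Let $B\in\Psi^0$ be scalar with principal symbol $b$. Then
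\[
[P,B]=\sum_jP_j[\nabla_j,B]+\sum_j[P_j,B]\nabla_j,\qquad [P_j,B]\in\Psi^{-1},
\]
and similarly for $P^*$. Thus for $y\in\mathcal H$, uniformly in $\tau$,
\begin{equation}\label{comm}
\|[P,B]y-\Op(Lb)y\|+\|[P^*,B]y+\Op(\overline Lb)y\|\le C_B\bigl(\|\Lambda^{-1}y\|+\|\Lambda^{-1}\nabla y\|\bigr).
\end{equation}

\begin{proof}[Proof of Theorem \ref{finite}]
Replace $u$, $f$ and $A$ by $\rho^nu$, $\rho^nf$ and $A-n\,d\log\rho$. The hypotheses still hold, and now $u\in\mathcal H$. Suppose that $u$ has infinite degree. Below, $o(1)$ and $O(1)$ refer to $\tau\to\infty$, in the $L^2$ norm when they denote functions.

\emph{Step 1: the frequency weight.} Let $\tau$ exceed the degree of $f$. Set $\mu_\ell=0$ for $\ell<\tau$, $\mu_\tau=1$, and $\mu_\ell=\mu_{\ell-1}/q_\ell$ for $\ell>\tau$. Then $\mu_{\ell-1}=q_\ell\mu_\ell$ for all $\ell$. For $\ell>\tau$ we have $\mu_\ell=\exp\bigl(\tau\sum_{j=1}^{\ell-\tau}j^{-1}\bigr)$, which grows polynomially in $\ell$. So $w=\sum\mu_\ell u_\ell$ is a nonzero element of $\mathcal H$, and we rescale it so that $\|w\|=1$.

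Multiply the $\ell$-th mode of the transport equation by $\mu_{\ell-1}$. Since $\mu_{\ell-1}f_\ell=0$, the result is
\[
(X_++A_+)w_{\ell-1}+q_\ell\Phi w_\ell+p_\ell(X_-+A_-)w_{\ell+1}=0 .
\]
In other words,
\[
Pw=Vw,\qquad V=-(A_++\mathbf q\Phi+\mathbf pA_-)\in\Psi^0 .
\]
The $L^2$ operator norm of $V$ is at most $C_0:=2\sup|A|+\sup|\Phi|+1$, which is independent of $\tau$. Since $w_\ell=0$ for $\ell<\tau$, Lemma \ref{basic} gives
\begin{equation}\label{small}
\|\Lambda^{-1}w\|+\|\Lambda^{-1}\nabla w\|=o(1).
\end{equation}

\emph{Step 2: the second weight.} Take $\phi$ and $C_1$ from Lemma \ref{weight} for this $C_0$; they do not depend on $\tau$. Fix a smooth function $\chi$ that vanishes on $(-\infty,\frac12]$ and equals one on $[1,\infty)$. Define
\[
B=\chi\bigl((\Lambda-1)/\tau\bigr)\Op(e^\phi),\qquad S=\Op(L\phi),\qquad y=Bw .
\]
Both $B$ and $S$ are scalar elements of $\Psi^0$, and $y_\ell=0$ for $\ell<\tau/2$. By the calculus and \eqref{small}, $\Op(e^{-\phi})y=w+o(1)$. Hence $c\le\|y\|\le C$ for large $\tau$.

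The principal symbol $b=\chi(|\eta|/\tau)e^\phi$ of $B$ satisfies $Lb=(L\phi)b$. So \eqref{comm} and \eqref{small} give $[P,B]w=Sy+o(1)$. Since $[B,V]\in\Psi^{-1}$, we also have $BPw=BVw=Vy+o(1)$. Therefore
\begin{equation}\label{conj}
(P-S)y=Vy+o(1).
\end{equation}
In particular $\|Py\|=O(1)$. Applying Lemma \ref{basic} to $y$ now gives
\begin{equation}\label{smally}
\|Py\|^2-\|P^*y\|^2\ge-o(1),\qquad \|\Lambda^{-1}y\|+\|\Lambda^{-1}\nabla y\|+\K(\Lambda^{-1}y)=o(1).
\end{equation}

\emph{Step 3: a positive commutator.} We have the identity
\[
\|(P-S)y\|^2-\|(P-S)^*y\|^2=\|Py\|^2-\|P^*y\|^2-2\re([P^*,S]y,y)+([S^*,S]y,y).
\]
The last term is $o(1)$, because $[S^*,S]\in\Psi^{-1}$. By \eqref{comm} and \eqref{smally}, $[P^*,S]y=-\Op(\overline LL\phi)y+o(1)$. Moreover $\re\overline LL\phi=\alpha^2X^2\phi+\beta^2Y^2\phi$. Together with \eqref{conj} and \eqref{smally}, this gives
\[
C_0^2\|y\|^2\ge2\re\bigl(\Op(\alpha^2X^2\phi+\beta^2Y^2\phi)y,y\bigr)-o(1).
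\]
Also $\re(\Op(\kappa)y,y)=\K(\Lambda^{-1}y)+o(1)=o(1)$. Hence
\[
\|y\|^2+\re(\Op(\sigma)y,y)\le o(1),\qquad \sigma:=2(\alpha^2X^2\phi+\beta^2Y^2\phi)+C_1\kappa-C_0^2-1 .
\]
By Lemma \ref{weight}, $\sigma\ge1$. So $\sqrt\sigma$ is a symbol of order zero, uniformly in $\tau$, and
\[
\re(\Op(\sigma)y,y)=\|\Op(\sqrt\sigma)y\|^2+o(1).
\]
It follows that $\|y\|=o(1)$, which contradicts $\|y\|\ge c$.
\end{proof}

\begin{remark}
With $\rho\equiv1$, the same proof gives Theorem \ref{finite} on closed Anosov manifolds of nonpositive curvature. This settles the nonpositively curved case of the finite degree question for Anosov manifolds raised in the introduction of \cite{GPSU}, for arbitrary connections and Higgs fields.
\end{remark}

\subsection{Regularity of Solutions to the Transport Equation}\label{secreg}

\begin{proposition}\label{regularity}
Let $A$, $\Phi$ and $f$ be admissible, with $If=0$. Then the function $u$ of Lemma \ref{wd} extends to a solution $u\in C_b^\infty(SM;\C^N)$ of \eqref{transport}.
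\end{proposition}

\begin{proof}
For a function $h$ on $\B$ write $\|h\|_k=\sum_{j\le k}\sup|D^jh|$, where $|D^jh|$ is the norm of a multilinear map. The function $u$ is bounded on each $G_\delta$, since it is continuous there and tends to zero at infinity.

\emph{Step 1: a contraction estimate.} Let $z\in SM$ and $z'=\varphi_{-t_1}z$. Regard $h\in C^\infty(\B;\C^N)$ as data on the disc $\theta_{z'}(\B)$, and solve \eqref{transport} forward for time $t_1$. By \eqref{contract}, the resulting function on $\theta_z(\B)$ is
\[
\mathcal T_zh=U\cdot(h\circ F_z)+b .
\]
Here $U$ and $b$ are bounded in every $C^k$, uniformly in $z$. In particular $|U|\le C_*$ for a constant $C_*$. The chain rule gives
\[
\|\mathcal T_zh\|_k\le C_*2^{-k}\|h\|_k+C_k(\|h\|_{k-1}+1).
\]
Fix any $k\ge1$ with $C_*2^{-k}\le\frac14$.

We have the interpolation inequality $\|h\|_{k-1}\le\varepsilon\|h\|_k+C_\varepsilon\|h\|_0$. With $r$ and $\delta$ as in Lemma \ref{holes}, we also have
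\[
\|h\|_0\le r\|h\|_1+\sup_{\theta_{z'}^{-1}(G_\delta)}|h| .
\]
Choose first $\varepsilon$ and then $r$ small. We obtain $\delta$ and $C$, depending on $k$ but not on $z$ or $h$, such that
\begin{equation}\label{LY}
\|\mathcal T_zh\|_k\le\tfrac12\|h\|_k+C\Bigl(1+\sup_{\theta_{z'}^{-1}(G_\delta)}|h|\Bigr).
\end{equation}

\emph{Step 2: bounds on unstable discs that escape backward.} Let $z\notin K_-$ and $z_j=\varphi_{-jt_1}z$. The backward orbits of points of $\theta_{z_j}(\B)$ stay within a bounded distance of the backward orbit of $z_j$. So these discs avoid $K_-$, and $u$ is defined on them.

For a large integer $J$ put $h_J=0$, and $h_j=\mathcal T_{z_j}h_{j+1}$ for $0\le j<J$. The differences $h_j-u\circ\theta_{z_j}$ are propagated by the homogeneous equation. Hence
\[
\sup|h_j-u\circ\theta_{z_j}|\le\exp\Bigl(C\int_0^\infty\omega\bigl(C\rho(\varphi_{-t}z)\bigr)dt\Bigr)\sup_{\theta_{z_J}(\B)}|u|=:\epsilon_J .
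\]
The integral is finite by \eqref{escape} and \eqref{dini}, and $\rho(z_J)\to0$. So $\epsilon_J\to0$ as $J\to\infty$, for our fixed $z$. Iterating \eqref{LY} gives
\[
\|h_0\|_k\le2C\Bigl(1+\sup_{G_\delta}|u|+\epsilon_J\Bigr).
\]
As $J\to\infty$, $h_0$ converges uniformly to $u\circ\theta_z$. By the Arzel\`a--Ascoli theorem, $u\circ\theta_z\in C^{k-1}$, with a bound that is independent of $z$. Since $k$ can be taken arbitrarily large,
\begin{equation}\label{leaf}
\sup_{z\notin K_-}\|u\circ\theta_z\|_k<\infty\qquad\text{for all }k .
\end{equation}
Reversing time gives the same bounds on stable discs centered outside $K_+$.

\emph{Step 3: extension across $K$.} The set $SM\setminus K_-$ is dense by Lemma \ref{holes}. Let $z\in SM$, and let $z_j\to z$ be any sequence with $z_j\notin K_-$. By \eqref{leaf}, a subsequence of $u\circ\theta_{z_j}$ converges in $C^\infty(\B)$. Since $u$ is continuous off $K$, the limit equals $u\circ\theta_z$ on $\theta_z^{-1}(SM\setminus K)$. This set is dense in $\B$ by Lemma \ref{holes}, so the limit depends only on $z$.

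Evaluating at the center, we see that $u|_{SM\setminus K_-}$ has a limit at every point of $SM$. Hence $u$ extends continuously to $SM$, and \eqref{leaf} holds for all $z$. The same argument applies to stable discs, and the two extensions agree because $K$ has empty interior. By continuity the extension solves \eqref{transport} along every orbit.

The map $z\mapsto u\circ\theta_z$ is continuous into $C^0$ and bounded in every $C^k$, so it is continuous into every $C^k$. Thus $u$ has continuous derivatives of all orders along unstable leaves, and likewise along stable leaves. Equation \eqref{transport} then gives the same along weak unstable leaves.

Journ\'e's lemma \cite{Jou} states that a function is smooth if it is uniformly smooth along the leaves of two continuous transverse foliations with uniformly smooth leaves. Applying it locally to the stable and weak unstable foliations shows that $u\in C^\infty(SM)$.

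\emph{Step 4: uniform bounds.} We know that $u$ is bounded. We show by induction on $k$ that its $H^k$ norms on balls of a fixed radius are uniformly bounded. Work in normal coordinates centered at a point $z_0$.

Let $\xi$ be a unit vector in $E^u(z)$, $E^s(z)$ or $\R X(z)$. Differentiate $u$ along a uniformly smooth curve tangent to $\xi$ in the corresponding leaf or orbit. By \eqref{leaf}, its stable version and \eqref{transport},
\[
|D^ku(z)(\xi,\dots,\xi)|\le C\Bigl(1+\sum_{j<k}|D^ju(z)|\Bigr).
\]
Choose a basis $(\xi_i)$ at $z_0$ made of orthonormal bases of the three summands, and extend it by constant vector fields. The splitting is uniformly continuous. So for each $\varepsilon>0$ there is a radius, independent of $z_0$, such that on the ball $O$ of that radius
\[
\sum_i|\partial_{\xi_i}^ku|\le\varepsilon|D^ku|+C\Bigl(1+\sum_{j<k}|D^ju|\Bigr).
\]
The angles of the splitting are bounded below. Plancherel's theorem therefore gives $\|D^kh\|_{L^2}\le C_k\sum_i\|\partial_{\xi_i}^kh\|_{L^2}$ for compactly supported $h$, with $C_k$ independent of $z_0$. Apply this to $h=\chi u$, where $\chi\in C_c^\infty(O)$ equals one on the ball of half the radius. For small $\varepsilon$ the top order term can be absorbed, and we get
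\[
\|\chi D^ku\|_{L^2}\le C\bigl(1+\|u\|_{H^{k-1}(O)}\bigr).
\]
This closes the induction, and the Sobolev embedding gives $u\in C_b^\infty$.
\end{proof}

\subsection{Proofs of Theorems \ref{linear} and \ref{main}}

We use Theorem \ref{ckt}, whose proof in Section \ref{secckt} is independent of this section.

\begin{proof}[Proof of Theorem \ref{linear}]
By Lemma \ref{wd} and Proposition \ref{regularity}, equation \eqref{transport} has a solution $u\in C_b^\infty$ that tends to zero at infinity. By Theorem \ref{finite} it has finite degree. Suppose that its top nonzero mode is $u_k$, with $k\ge m$. The mode of order $k+1$ of \eqref{transport} reads
\[
(X_++A_+)u_k=0 .
\]
If $k\ge1$, this contradicts Theorem \ref{ckt}, since $u_k$ is bounded.

If $k=0$, then $u$ is a function on $M$ with $(d+A)u=0$. By part 1 of Lemma \ref{wd}, it vanishes along any geodesic ray that converges to the boundary. Being parallel, it vanishes on all of $M$, which is again a contradiction. So $u$ has degree at most $m-1$.
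\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $Q$ is as in the theorem, it maps solutions of the homogeneous equation for the second pair to solutions for the first, without changing their limits. So the transforms agree.

Conversely, suppose that the transforms agree. On $\End\E$ define the admissible pair
\[
\widehat\nabla W=\nabla^\E\circ W-W\circ\widetilde\nabla^\E,\qquad \widehat\Phi W=\Phi W-W\widetilde\Phi .
\]
Let $f=(\widetilde\nabla^\E-\nabla^\E)(v)+\widetilde\Phi-\Phi$. This has the form \eqref{source} with $m=1$, and $(\widehat\nabla_X+\widehat\Phi)\id=-f$.

For an untrapped geodesic $\gamma$, let $U(t),\widetilde U(t):\E_{\gamma(-\infty)}\to\E_{\gamma(t)}$ be the solution operators of the two homogeneous equations. Then $(\widehat\nabla_{\dot\gamma}+\widehat\Phi)(U\widetilde U^{-1})=0$. So $U\widetilde U^{-1}-\id$ solves the transport equation with source $f$. It tends to $0$ as $t\to-\infty$, and to $T_\gamma\widetilde T_\gamma^{-1}-\id=0$ as $t\to\infty$. Thus $If=0$ for the pair $(\widehat\nabla,\widehat\Phi)$.

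Theorem \ref{linear} gives $W\in C_b^\infty(M;\End\E)$ that tends to zero at the boundary and satisfies $(\widehat\nabla_X+\widehat\Phi)W=f$. Put $Q=\id+W$. Separating the odd and even parts in $v$ gives
\[
\widehat\nabla Q=0,\qquad \Phi Q=Q\widetilde\Phi .
\]
The first equation says that $Q$ intertwines the parallel transports of the two connections, so its rank is constant. Since $Q$ is invertible near the boundary, it is invertible everywhere. This proves \eqref{gauge}.

Suppose that both connections are smooth on $\oM$. Along the curves $\rho\mapsto(\rho,y)$ in a collar, $\widehat\nabla Q=0$ is a linear ODE whose coefficients are smooth in $(\rho,y)$ up to $\rho=0$. Its data on a level set $\{\rho=\varepsilon\}$ are smooth, so $Q$ is smooth on $\oM$.

Finally, suppose that both connections are unitary. Then $Q^*Q-\id$ is parallel for the unitary connection that $\widetilde\nabla^\E$ induces on $\End\E$. Its norm is constant and tends to zero at the boundary, so $Q^*Q=\id$.
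\end{proof}

\section{Proof of Theorem \ref{ckt}}\label{secckt}

Let $h\in\Omega_m$ be bounded, with $m\ge1$ and $(X_++A_+)h=0$. Since $|A|\to0$ at infinity and $\nabla^2A$ is bounded, interpolation gives $|\nabla A|\to0$ as well. In this section $o(1)$ refers to $\rho\to0$.

\emph{Step 1: a differential inequality on $\F$.} View $h_x$ as a harmonic homogeneous polynomial of degree $m$ on $T_xM\otimes\C$. The equation says that the polynomial $(\nabla_vh)(v)+A(v)h(v)$ is divisible by $\langle v,v\rangle$. So this polynomial vanishes on the null vectors $\zeta=v+ie$, where $(x,v,e)\in\F$. Define
\[
H(x,v,e)=h_x(\zeta),\qquad a(x,v,e)=A_x(\zeta),\qquad Z=X+iY,\qquad D=Z+a .
\]
Then $DH=0$. A harmonic polynomial that vanishes on the null cone is zero. Hence $|h_x|_*:=\max_{(v,e)}|H(x,v,e)|$ is a norm on $h_x$, uniformly equivalent to the usual one.

Put $D'=\overline Z-a^*$. From $DH=0$ we get
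\[
\overline Z|H|^2=\langle D'H,H\rangle,\qquad Z\overline Z|H|^2=\langle[D,D']H,H\rangle+|D'H|^2 .
\]
On real functions $\re Z\overline Z=X^2+Y^2$. By the Cauchy--Schwarz inequality, wherever $H\ne0$,
\[
(X^2+Y^2)\log|H|^2\ge\frac{\re\langle[D,D']H,H\rangle}{|H|^2}.
\]
Now
\[
[D,D']=-2i[X,Y]-Z(a^*)-\overline Z(a)-[a,a^*],
\]
and the last three terms are $o(1)$. Viewing $h$ as a symmetric tensor, the Ricci identity gives $[X,Y]H=-m\,h(R(v,e)\zeta,\zeta,\dots,\zeta)$. Since $R(v,e)\zeta=-i\zeta+O(\rho)$, we obtain $[D,D']H=2mH+o(1)|h_x|_*$. Therefore
\begin{equation}\label{subharm}
(X^2+Y^2)\log|H|\ge m-o(1)\qquad\text{wherever }|H|=|h_x|_*>0 .
\end{equation}

\emph{Step 2: $h$ vanishes near infinity.} Let $r=-\log\rho$. By \eqref{normal}, near the boundary $|dr|=1$ and $\Hess r=g-dr^2+O(\rho)$. With $s=dr(v)^2+dr(e)^2\in[0,1]$, this gives
\begin{align*}
(X^2+Y^2)r&=2-s+O(\rho),\\
(X^2+Y^2)(-\rho^{1/2})&=\rho^{1/2}\bigl(1-\tfrac34s+O(\rho)\bigr).
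\end{align*}
For $\lambda>0$ consider the function
\[
G_\lambda=\log|H|-\tfrac18r-\lambda\rho^{1/2}
\]
on $\F$. Combining the last two formulas with \eqref{subharm}, we find $\varepsilon>0$, independent of $\lambda$, such that
\[
(X^2+Y^2)G_\lambda\ge m-\tfrac12>0
\]
at every point with $\rho\le\varepsilon$ and $|H|=|h_x|_*>0$.

Suppose that $h$ is not identically zero on $\{\rho<\varepsilon\}$. Since $h$ is bounded, $G_\lambda\to-\infty$ as $\rho\to0$. So $G_\lambda$ attains a finite maximum on $\{\rho\le\varepsilon\}$. At a maximum point $|H|=|h_x|_*>0$, so by the last inequality that point lies on $\{\rho=\varepsilon\}$. It follows that, for $\rho(x)<\varepsilon$,
\[
|h_x|_*\le C\rho(x)^{-1/8}\exp\bigl(-\lambda(\varepsilon^{1/2}-\rho(x)^{1/2})\bigr),
\]
with $C$ independent of $\lambda$. Letting $\lambda\to\infty$ gives a contradiction. Thus $h=0$ on $\{\rho<\varepsilon\}$.

\emph{Step 3: unique continuation.} This step is known in the unitary case \cite{DS,GPSU}, and we include the short general argument.

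Suppose first that $n\ge2$. Up to a constant factor, the symbol of $X_+$ at a complex covector $\xi\ne0$ is multiplication by $\xi(v)$ in the ring $\C[v]/(\langle v,v\rangle)$. This ring is an integral domain, so the symbol is injective for every such $\xi$. By the Nullstellensatz, the cokernel of the transposed symbol is a finite-dimensional graded module over $\C[\xi]$. Consequently, for some $k$, differentiating the equation $k-1$ times expresses $\nabla^kh$ linearly in terms of $h,\dots,\nabla^{k-1}h$. The $(k-1)$-jet of $h$ then solves a linear ODE along every curve. Since it vanishes near infinity, it vanishes everywhere.

Now suppose that $n=1$. In a local isothermal coordinate $w$ write $h=h_+dw^m+h_-d\bar w^m$. Evaluating the equation on the two null directions gives
\[
\partial_wh_++B_+h_+=0,\qquad \partial_{\bar w}h_-+B_-h_-=0,
\]
with smooth matrices $B_\pm$. Each of these systems locally has a smooth invertible matrix solution. So, up to invertible factors, $h_-$ is holomorphic and $h_+$ is antiholomorphic. Since $M$ is connected, $h=0$ everywhere. \hfill$\square$

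\section{Injectivity over Higgs Fields}

\begin{proof}[Proof of Corollary \ref{higgs}]
Suppose that $(\nabla^\E,\Phi)$ and $(\nabla^\E,\widetilde\Phi)$ have the same transform, and let $Q$ be given by Theorem \ref{main}. Then $Q-\id$ is parallel for the admissible connection that $\nabla^\E$ induces on $\End\E$, and it tends to zero at the boundary. By part 1 of Lemma \ref{wd}, it vanishes along a geodesic ray that converges to the boundary. Being parallel, it vanishes on all of $M$. Hence $Q=\id$, and \eqref{gauge} gives $\widetilde\Phi=\Phi$.
\end{proof}

\end{document}
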